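\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\iso}{\mathsf{iso}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\pr}[1]{\mathcal{P}_{#1}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\title{A short proof of the contraction theorem for isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yang and Barber showed that least-squares isotonic regression is contractive with respect to a seminorm exactly when averaging two neighboring entries of a vector never increases that seminorm. Their proof passes to the limit in an infinite sequence of local averaging steps. We give a direct proof, which introduces one auxiliary projection and adds up three inequalities. Its only tool is the inequality that characterizes the nearest point of a convex set. The same argument applies to every polyhedral cone.
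\end{abstract}

\section{Introduction}

Isotonic regression fits a nondecreasing sequence to data $y\in\R^n$ by least squares. Writing $\pr{C}$ for the Euclidean projection onto a nonempty closed convex set $C$, the fit is
\[\iso(y)=\pr{\ck_\iso}(y),\quad\text{where}\quad \ck_\iso=\{x\in\R^n: x_1\leq\dots\leq x_n\}.\]
Like every such projection, $\iso$ does not increase $\ell_2$ distances. \citet{yang2019} determined all the seminorms for which this remains true. They applied their theorem to a ``sliding window'' norm, and obtained from it finite-sample confidence bands for a monotone signal.

In this paper we give a simpler proof of their theorem. To show that $\iso(x)-\iso(y)$ lies in the seminorm ball of radius $\norm{x-y}$, we project it onto that ball, and check that the residual is zero.

\subsection{Background}\label{sec:background}
Contraction results for particular norms go back a long way. \citet{robertson1974} show that isotonization does not increase the $\ell_\infty$ distance to any monotone vector. More recently, \citet{pananjady2020} use the min-max formula to prove $\ell_\infty$ contraction on multidimensional grids. For arbitrary seminorms, the only proof we know of is that of \citet{yang2019}; we compare it with ours in Section~\ref{sec:proof}.

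Our strategy is borrowed from the theory of nonlinear semigroups, where the invariance of a convex set is tested by projecting onto it; see \citet{brezis1973} and \citet{barthelemy1996}. \citet{cipriani2003} apply this test to pairs of functions in order to characterize $L^\infty$ contraction. When the ball is an $\ell_\infty$ ball, the two comparison vectors in our proof are the truncations used by \citet[Theorem 1.3]{brigati2022}, and similar truncations appear in \citet{benilan1991}. What we add is the observation that, under Yang and Barber's condition, these comparison vectors are monotone whatever the shape of the ball. No result from this literature is needed in the proof.

\paragraph{Main contributions}
We give (1) a short, self-contained proof of the full characterization in \citet[Theorem 1]{yang2019}, and (2) an extension, with the same proof, to other shape constraints, a direction that they left for future work.

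\section{Contraction and neighbor averaging}
Throughout, $\norm{\cdot}$ is a seminorm on $\R^n$, and $\inner{\cdot}{\cdot}$ is the Euclidean inner product. For $i=1,\dots,n-1$, let $A_i z$ be the vector obtained from $z$ by replacing both $z_i$ and $z_{i+1}$ with $(z_i+z_{i+1})/2$. The following terminology is from \citet{yang2019}.

\begin{definition}
A map $T:\R^n\to\R^n$ is \emph{contractive} with respect to $\norm{\cdot}$ if
\[\norm{T(x)-T(y)}\leq\norm{x-y}\text{ for all $x,y\in\R^n$.}\]
\end{definition}

\begin{definition}
The seminorm $\norm{\cdot}$ is \emph{nonincreasing under neighbor averaging} (NUNA) if
\[\norm{A_i z}\leq\norm{z}\text{ for all $z\in\R^n$ and all $i=1,\dots,n-1$.}\]
\end{definition}

\begin{theorem}[\citet{yang2019}]\label{thm:main}
The map $\iso$ is contractive with respect to a seminorm on $\R^n$ if and only if that seminorm satisfies NUNA.
\end{theorem}
We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, which does not depend on the next section.

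\section{Other shape constraints}
The matrix $A_i$ is the orthogonal projection onto the hyperplane $\{z_i=z_{i+1}\}$. Theorem~\ref{thm:main} therefore says that contraction can be checked one constraint at a time. In this form it holds for any polyhedral cone.

\begin{theorem}\label{thm:cone}
Let $\ck=\{x\in\R^n:\inner{a_j}{x}\geq 0\text{ for }j=1,\dots,m\}$, where the $a_j$'s are Euclidean unit vectors, and let $Q_jz=z-\inner{a_j}{z}a_j$. If
\[\norm{Q_jz}\leq\norm{z}\text{ for all $z\in\R^n$ and all $j=1,\dots,m$,}\]
then $\pr{\ck}$ is contractive with respect to $\norm{\cdot}$. The converse holds provided that, for each $j$, some point of $\ck$ satisfies the $j$th constraint, and no other, with equality.
\end{theorem}
(The proof is in Appendix~\ref{app:cone}.) Here are two examples.
\begin{itemize}
\item For isotonic regression on a two-dimensional grid, each $Q_j$ averages two adjacent cells. The point required for the converse is obtained by applying $Q_j$ to the array whose $(r,s)$ entry is $r+s$. So the projection is contractive exactly when averaging two adjacent cells never increases the seminorm.
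\item For convex regression on $n\geq 3$ equally spaced points, each $Q_j$ replaces three consecutive entries with their least-squares line. The converse applies because the $a_j$'s are linearly independent. Since $(1,1,-1)$ is replaced with $(4/3,1/3,-2/3)$, convex regression is not contractive in $\ell_\infty$.
\end{itemize}

\paragraph{Comparison to existing work}
Constraint-by-constraint criteria are known for related properties. \citet{nemeth2012} show that projection onto a polyhedron preserves the order given by a self-dual cone if and only if the projection onto each facet hyperplane does. \citet{dupuis1991} deduce Lipschitz continuity of the Skorokhod map on a polyhedron from the existence of a convex body that is compatible with each face.

\section{Proof of the contraction theorem}\label{sec:proof}
We use one standard fact (\citet[Theorem 3.16]{bauschke2017}). If $C\subseteq\R^n$ is nonempty, closed and convex, then every $a\in\R^n$ has a unique nearest point $\pr{C}(a)$ in $C$, and for $p\in C$,
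\begin{equation}\label{eqn:proj}
p=\pr{C}(a)\quad\Longleftrightarrow\quad\inner{a-p}{c-p}\leq 0\text{ for all $c\in C$.}
\end{equation}
Write $D_iz=z_{i+1}-z_i$. The vector $z-A_iz$ has entries $-D_iz/2$ and $D_iz/2$ in positions $i$ and $i+1$, and zeros elsewhere, so
\begin{equation}\label{eqn:avg}
\inner{c}{z-A_iz}=\tfrac12\,(D_ic)(D_iz)\text{ for all $c,z\in\R^n$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume NUNA, and fix $x,y\in\R^n$. The ball $B=\{z:\norm{z}\leq\norm{x-y}\}$ is closed and convex, and contains $x-y$. Define
\[u=\iso(x),\qquad v=\iso(y),\qquad p=\pr{B}(u-v),\qquad g=u-v-p.\]
We need to show that $u-v\in B$, that is, $g=0$.

We first claim that the two vectors
\begin{equation}\label{eqn:pair}
u-g=v+p\quad\text{and}\quad v+g=u-p
\end{equation}
lie in $\ck_\iso$. Fix $i$. By NUNA we have $A_ip\in B$, so \eqref{eqn:proj} and \eqref{eqn:avg} give
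\[0\leq\inner{g}{p-A_ip}=\tfrac12\,(D_ig)(D_ip).\]
Hence $D_ig$ and $D_ip$ are both nonnegative or both nonpositive. Recall that $D_iu,D_iv\geq0$. If both are nonnegative, then $D_i(v+p)\geq 0$ and $D_i(v+g)\geq0$. If both are nonpositive, then $D_i(u-g)\geq0$ and $D_i(u-p)\geq0$. By \eqref{eqn:pair} these two conclusions are the same, and the claim follows.

Now apply \eqref{eqn:proj} to the projections $u$, $v$ and $p$, with $c$ equal to $u-g\in\ck_\iso$, $v+g\in\ck_\iso$ and $x-y\in B$, respectively:
\begin{equation}\label{eqn:three}
\inner{g}{u-x}\leq0,\qquad\inner{g}{y-v}\leq0,\qquad\inner{g}{x-y-p}\leq0.
\end{equation}
The left-hand sides add up to $\inner{g}{u-v-p}=\inner{g}{g}$. Therefore $g=0$.

For the converse, assume that $\iso$ is contractive, and fix $i$ and $z$. The inequality $\norm{A_iz}\leq\norm{z}$ is unaffected by multiplying $z$ by a nonzero scalar, so we may assume that $D_iz\leq0$ and $\norm{z}_\infty\leq1/2$. Let
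\[y=A_i(1,2,\dots,n)\quad\text{and}\quad w=y+A_iz.\]
Then $D_iy=D_iw=0$, while for $j\neq i$ we have $D_jy\geq1$ and so $D_jw\geq0$. Thus $y,w\in\ck_\iso$. For every $c\in\ck_\iso$, \eqref{eqn:avg} gives
\[\inner{(y+z)-w}{c-w}=\inner{z-A_iz}{c-w}=\tfrac12\,(D_iz)(D_ic)\leq0,\]
so $w=\iso(y+z)$ by \eqref{eqn:proj}. Hence $\norm{A_iz}=\norm{\iso(y+z)-\iso(y)}\leq\norm{z}$.
\end{proof}

\paragraph{Comparison to existing work}
To prove sufficiency, \citet{yang2019} cycle indefinitely through the neighboring pairs, averaging a pair whenever it is out of order. They invoke the convergence theorem for cyclic projections (\citet{bregman1965}). That theorem does not identify the limit, so they also prove that a single step leaves the isotonic projection unchanged. Finally, they show in four cases that each step is contractive, and take the limit. Here the claim \eqref{eqn:pair} and the sum \eqref{eqn:three} replace all of these steps. We also make no use of the pool adjacent violators algorithm, the min-max formula, or the block structure of $\iso(x)$. Our converse is a streamlined form of theirs: the idea of testing on vectors for which only one constraint matters is due to them.

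\section{Discussion}
The proof of sufficiency uses only that $B$ is closed and convex, contains $x-y$, and is mapped into itself by each $A_i$. It therefore shows that $\iso(x)-\iso(y)$ belongs to every set with these properties. Taking $B$ to be a sublevel set, we obtain
\[f\big(\iso(x)-\iso(y)\big)\leq f(x-y)\]
for every convex $f:\R^n\to\R$ that does not increase under neighbor averaging, with no symmetry or homogeneity required.

Theorem~\ref{thm:cone} reduces contraction for other shape constraints to a finite list of linear conditions. We have not investigated whether, on grids or for convex regression, any seminorm satisfying these conditions yields confidence bands comparable to those of \citet{yang2019}.

\appendix
\section{Proof for polyhedral cones (Theorem~\ref{thm:cone})}\label{app:cone}

For sufficiency, let $u=\pr{\ck}(x)$ and $v=\pr{\ck}(y)$, and define $B$, $p$ and $g$ as in Section~\ref{sec:proof}. For each $j$ we have $Q_jp\in B$, so by \eqref{eqn:proj},
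\[0\leq\inner{g}{p-Q_jp}=\inner{a_j}{g}\inner{a_j}{p}.\]
If both factors are nonnegative, then $v+p$ and $v+g$ satisfy the $j$th constraint. If both are nonpositive, then $u-g$ and $u-p$ do. The two vectors in \eqref{eqn:pair} therefore lie in $\ck$. The inequalities \eqref{eqn:three} follow as before, and adding them gives $g=0$.

For the converse, fix $j$ and $z$, and take $y\in\ck$ at which only the $j$th constraint holds with equality. Multiplying $z$ by a small nonzero scalar of the appropriate sign, we may assume that $\inner{a_j}{z}\leq0$ and that $w=y+Q_jz$ satisfies all the other constraints. Since $\inner{a_j}{w}=0$, we have $w\in\ck$, and for every $c\in\ck$,
\[\inner{(y+z)-w}{c-w}=\inner{a_j}{z}\inner{a_j}{c}\leq0.\]
Thus $w=\pr{\ck}(y+z)$ by \eqref{eqn:proj}, and $\norm{Q_jz}=\norm{\pr{\ck}(y+z)-\pr{\ck}(y)}\leq\norm{z}$. \qed

\end{document}
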